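\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\MMSE}{\mathrm{MMSE}}

\begin{document}
\title{Limits of symmetric low-rank matrix estimation\\ from Kahane's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Lelarge--Miolane theorem, which identifies the limiting mutual information and minimum mean square error for a symmetric matrix of fixed rank observed in Gaussian noise. Both halves of the replica-symmetric formula follow from one classical Gaussian comparison, Kahane's convexity inequality: the function $u\log u$ gives the lower bound and the function $u^\theta$, with $\theta$ small, gives the upper bound. The proof uses no perturbation of the model, no cavity computation and no concentration of measure. It covers every fixed rank and every prior with a finite second moment. For bounded priors, concentration of the overlap follows as a corollary.
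\end{abstract}

\section{Introduction}

How much can be learned about a low-rank matrix from a noisy copy of it? The standard model for this question is
\begin{equation}\label{eq:model}
Y_{i,j}=\sqrt{\frac{\lambda}{n}}\,X_i\cdot X_j+Z_{i,j},\qquad 1\le i<j\le n,
\end{equation}
where $\lambda>0$, the $X_i\in\R^k$ are i.i.d.\ with law $P_0$, and the $Z_{i,j}$ are i.i.d.\ standard Gaussians independent of $X=(X_1,\dots,X_n)$. The rank $k$ is fixed and $n\to\infty$. Lesieur, Krzakala and Zdeborov\'a~\cite{LKZ} predicted that $\frac1nI(X;Y)$ converges to the value of a finite-dimensional variational problem, the ``replica-symmetric'' formula. One inequality was obtained in~\cite{KXZ} by Guerra's interpolation~\cite{Guerra}. The other was proved in~\cite{BDM} for $k=1$, under restrictions on $P_0$. Lelarge and Miolane~\cite{LM} then settled the general case by a cavity computation in a perturbed model.

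Several other proofs have appeared since. Adaptive interpolation~\cite{BM} and the Hamilton--Jacobi method~\cite{Mourrat,CMX} add a side channel to the model and control the fluctuations of the overlap between the signal and a posterior sample. The recent treatment of such planted models in~\cite[Appendix B.2]{Interp}, based on joint convexity in the channel strengths, also makes the overlap concentrate by means of a side channel. The simplest proof that we know, and the closest to ours, is due to El Alaoui and Krzakala~\cite{EK}. It gives the limit of the mutual information for $k=1$ and bounded $P_0$. Following Franz and Parisi~\cite{FP}, they split the partition function according to the overlap with the signal. They bound each piece by interpolation and reassemble the pieces by concentration of measure.

We keep the idea of splitting, but we estimate a small power of the partition function instead of its logarithm. Such a power is subadditive, so reassembling the pieces costs nothing. It is also concave, so each piece is controlled by Kahane's inequality~\cite{Kahane}, the same inequality that gives the opposite bound. The argument is the same in every rank. Apart from textbook facts, the only result that we use without proof is the I-MMSE relation~\cite{GSV}, and it serves only to pass from the mutual information to the mean square error.

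Section~\ref{sec:results} states the theorems and compares our proof with that of~\cite{EK}. Section~\ref{sec:rs} reduces the problem to a formula for the free energy, which is proved in Section~\ref{sec:proof} for bounded priors. Section~\ref{sec:overlap} treats the overlap and Section~\ref{sec:general} removes the boundedness assumption.

\section{Main results}\label{sec:results}

For vectors or matrices, $u\cdot v$ is the entrywise inner product and $\|u\|$ the associated norm. For a random vector, $\|S\|_2=(\E\|S\|^2)^{1/2}$. We always assume that $n\ge2$ and $\rho:=\E\|X_1\|^2<\infty$. Set
$$
\MMSE_n(\lambda)=\frac{2}{n(n-1)}\sum_{i<j}\E\Big[\big(X_i\cdot X_j-\E[X_i\cdot X_j\,|\,Y]\big)^2\Big].
$$
The overlap of $x,x'\in(\R^k)^n$ is the $k\times k$ matrix $R(x,x')=\frac1n\sum_i x_i(x_i')^{\intercal}$. The bracket $\langle\cdot\rangle$ averages over a sample $x$ from the law of $X$ given $Y$.

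\subsection{The rank-one model}

Let $k=1$. With $Z_0\sim\mathcal N(0,1)$ independent of $X_1$, define for $q\ge0$
$$
\cF(\lambda,q)=\E\log\int\exp\Big(\sqrt{\lambda q}\,xZ_0+\lambda q\,xX_1-\frac{\lambda q}{2}x^2\Big)dP_0(x)-\frac{\lambda q^2}{4}.
$$

\begin{theorem}[Lelarge--Miolane]\label{th:1}
For every $\lambda>0$,
$$
\frac1nI(X;Y)\xrightarrow[n\to\infty]{}\frac{\lambda\rho^2}{4}-\sup_{q\ge0}\cF(\lambda,q).
$$
The right-hand side is concave in $\lambda$, so the set $D\subset(0,\infty)$ on which it is differentiable has a countable complement. If $\lambda\in D$, then $\cF(\lambda,\cdot)$ has exactly one maximizer $q^*(\lambda)$, and $\MMSE_n(\lambda)\to\rho^2-q^*(\lambda)^2$.
\end{theorem}

\subsection{The finite-rank model}

Let $k\ge1$ and $\Sigma=\E[X_1X_1^{\intercal}]$. For $q$ in the cone $S_k^+$ of positive semidefinite $k\times k$ matrices, and with $Z_0\sim\mathcal N(0,I_k)$ independent of $X_1$, define
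$$
\cF(\lambda,q)=\E\log\int\exp\Big(x^{\intercal}(\lambda q)^{1/2}Z_0+\lambda x^{\intercal}qX_1-\frac\lambda2x^{\intercal}qx\Big)dP_0(x)-\frac\lambda4\|q\|^2,
\qquad
\phi(\lambda)=\sup_{q\in S_k^+}\cF(\lambda,q).
$$

\begin{theorem}[Lelarge--Miolane]\label{th:k}
For every $\lambda>0$,
$$
\frac1nI(X;Y)\xrightarrow[n\to\infty]{}\frac\lambda4\|\Sigma\|^2-\phi(\lambda).
$$
The right-hand side is concave in $\lambda$, so the set $D\subset(0,\infty)$ on which it is differentiable has a countable complement. If $\lambda\in D$, then $\cF(\lambda,\cdot)$ attains its supremum, its maximizers share a common norm $q^*(\lambda)$, and $\MMSE_n(\lambda)\to\|\Sigma\|^2-q^*(\lambda)^2$.
\end{theorem}

Theorem~\ref{th:1} is the case $k=1$, so we work in rank $k$ throughout the proofs. We also obtain the overlap theorem of~\cite{LM}, which is stated there for $k=1$.

\begin{theorem}\label{th:overlap}
Let $P_0$ have bounded support and let $\lambda\in D$. Then $\E\big\langle\big(\|R(x,X)\|^2-q^*(\lambda)^2\big)^2\big\rangle\to0$.
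\end{theorem}

\subsection{Proof techniques}

Take $k=1$. The function $\frac{\lambda n}{2}R^2$ appears twice in the log-likelihood: as the covariance of the noise, and as the interaction with the signal. If $R^2$ is replaced by a tangent line in both places, the coordinates decouple. A parabola lies above each of its tangents, and Kahane's inequality turns this into the lower bound. On a bounded interval it is also, up to a small error, the maximum of finitely many tangents. The inequality $(\sum_m u_m)^\theta\le\sum_m u_m^\theta$ lets us treat these one at a time, and Kahane's inequality then gives the upper bound.

The lower bound is that of~\cite{KXZ}, rewritten under the law of pure noise. Discretizing the overlap with the signal, and pairing its value $m$ with the parameter $q=|m|$, are ideas of~\cite{EK}. The other steps of~\cite{EK} are replaced as follows.
\begin{itemize}
\item Their two interpolations involve the signal, and one needs the Nishimori identity. Here a single lemma, in which no signal appears, gives both bounds.
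\item They exchange a maximum and an expectation twice, by concentration in the noise and then in the signal. Both steps disappear, because the fractional moment is subadditive and factorizes over noise and signal together.
\item They reach a max--min formula, and handle negative overlaps by a further interpolation between $P_0$ and its symmetrization. We only need the nonnegativity of relative entropy. The same line handles the non-symmetric overlap matrices that arise for $k\ge2$.
\end{itemize}

The tools themselves are classical. Subadditivity of fractional powers is the device behind Gallager's coding bound~\cite{Gallager}, and Talagrand~\cite{Talagrand} interpolated fractional moments in the Sherrington--Kirkpatrick model. Lemma~\ref{lem:basic}(ii) is a continuity estimate of the kind found in~\cite{PW}, and Section~\ref{sec:consequences} follows the reasoning of~\cite{LM}. Our argument relies on the convexity of $\|R\|^2$, and we make no claim about the non-convex models covered by~\cite{CMX}.

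\section{The Replica-Symmetric formula}\label{sec:rs}

\subsection{Free energy of a Gaussian channel}

Let $S$ be a square-integrable random vector and $Z$ an independent standard Gaussian vector of the same dimension. With respect to the law of $Z$, the law of $S+Z$ has density
$$
L_S(y)=\E\exp\big(S\cdot y-\tfrac12\|S\|^2\big).
$$
This is a deterministic function of $y$. It satisfies $\E S\cdot y-\frac12\|S\|_2^2\le\log L_S(y)\le\frac12\|y\|^2$, so the logarithms below are integrable. Define
\begin{equation}\label{eq:psi}
\Psi(S)=\E\log L_S(S+Z)=\E\big[L_S(Z)\log L_S(Z)\big].
\end{equation}
This relative entropy is additive over independent blocks of coordinates and invariant under orthogonal transformations of $S$. Given $S$, the density of $S+Z$ is $\exp(S\cdot y-\frac12\|S\|^2)$, and therefore
\begin{equation}\label{eq:info}
0\le I(S;S+Z)=\tfrac12\|S\|_2^2-\Psi(S).
\end{equation}

\begin{lemma}\label{lem:basic}
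Let $S,T$ be square-integrable vectors of the same dimension, with $(S,T)$ independent of $Z$. Then
\begin{itemize}
\item[(i)] $\E\log L_S(T+Z)\le\Psi(T)$;
\item[(ii)] $|\Psi(S)-\Psi(T)|\le\max(\|S\|_2,\|T\|_2)\,\|S-T\|_2$.
\end{itemize}
\end{lemma}

\begin{proof}
By Jensen's inequality, $\E\log\frac{L_S}{L_T}(T+Z)\le\log\E\frac{L_S}{L_T}(T+Z)=\log\E L_S(Z)=0$, which is (i). The function $\log L_S$ is a log-Laplace transform, hence convex, and its gradient at $y$ is $\E[S\,|\,S+Z=y]$. Thus (i) gives
$$
\Psi(T)\ge\E\log L_S(T+Z)\ge\Psi(S)+\E\big[\E[S\,|\,S+Z]\cdot(T-S)\big]\ge\Psi(S)-\|S\|_2\|T-S\|_2 .
$$
Exchanging $S$ and $T$ proves (ii).
\end{proof}

\subsection{Statement of the formula}

Put $a(x)=\sqrt{\lambda/n}\,(x_i\cdot x_j)_{i<j}$, so that~\eqref{eq:model} reads $Y=a(X)+Z$. By Bayes' rule, the posterior is $\cZ_n^{-1}e^{H_n(x)}dP_0^{\otimes n}(x)$, where
$$
H_n(x)=a(x)\cdot Z-\tfrac12\|a(x)\|^2+a(x)\cdot a(X),
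\qquad
\cZ_n=\int e^{H_n}dP_0^{\otimes n}=L_{a(X)}(Y).
$$
The free energy $F_n(\lambda)=\frac1n\E\log\cZ_n$ and the function $\cF$ are both expressed through $\Psi$:
\begin{equation}\label{eq:FF}
F_n(\lambda)=\frac1n\Psi\big(a(X)\big),
\qquad
\cF(\lambda,q)=\Psi\big((\lambda q)^{1/2}X_1\big)-\frac\lambda4\|q\|^2 .
\end{equation}
By Lemma~\ref{lem:basic}(ii), $\cF(\lambda,\cdot)$ is continuous. It vanishes at $0$, and by~\eqref{eq:info} it is at most $\frac\lambda2\rho\|q\|-\frac\lambda4\|q\|^2$. Hence its supremum is attained in $\{\|q\|\le2\rho\}$.

\begin{theorem}[Replica-Symmetric formula]\label{th:rs}
For every $\lambda>0$, $F_n(\lambda)\to\phi(\lambda)$ as $n\to\infty$.
\end{theorem}

\subsection{Consequences: proof of Theorem~\ref{th:k}}\label{sec:consequences}

The observation depends on $X$ only through $a(X)$, and $\E(X_1\cdot X_2)^2=\|\Sigma\|^2$. So~\eqref{eq:info} and Theorem~\ref{th:rs} give
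$$
\frac1nI(X;Y)=\frac{\lambda(n-1)}{4n}\|\Sigma\|^2-F_n(\lambda)\xrightarrow[n\to\infty]{}\frac\lambda4\|\Sigma\|^2-\phi(\lambda).
$$
The I-MMSE relation~\cite{GSV} states that $\frac{d}{d\lambda}I(S;\sqrt\lambda S+Z)=\frac12\E\|S-\E[S\,|\,\sqrt\lambda S+Z]\|^2$ for every square-integrable vector $S$. Here it reads
$$
\frac{d}{d\lambda}\,\frac1nI(X;Y)=\frac{n-1}{4n}\MMSE_n(\lambda).
$$
The right-hand side is non-increasing, since a smaller $\lambda$ can be simulated by adding noise and rescaling. Thus $\frac1nI(X;Y)$ is concave in $\lambda$, and so is its limit. Derivatives of convergent concave functions converge wherever the limit is differentiable, so $\MMSE_n(\lambda)\to\|\Sigma\|^2-4\phi'(\lambda)$ for $\lambda\in D$.

Finally, let $\lambda\in D$ and let $q$ maximize $\cF(\lambda,\cdot)$. For all $s>0$,
$$
\phi(s)\ge\cF(s,\lambda q/s)=\Psi\big((\lambda q)^{1/2}X_1\big)-\frac{\lambda^2\|q\|^2}{4s},
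$$
with equality at $s=\lambda$. The two sides therefore have the same derivative at $\lambda$, that is, $4\phi'(\lambda)=\|q\|^2$. \qed

\section{Proof of the Replica-Symmetric formula for bounded priors}\label{sec:proof}

In this section and the next, $\lambda$ is fixed and $P_0$ is supported in the ball $B=\{x\in\R^k:\|x\|\le K\}$.

\subsection{Kahane's inequality}

Let $\mu$ be a finite nonzero positive measure. For a bounded measurable map $a$ with values in a Euclidean space, and a standard Gaussian vector $Z$ in that space, write
$$
M(a)=\int\exp\big(a(x)\cdot Z-\tfrac12\|a(x)\|^2\big)\,d\mu(x).
$$
We need the following form of the inequality of~\cite{Kahane}, and we include its usual proof.

\begin{lemma}\label{lem:kahane}
Let $a,b$ be two such maps and let $c\ge0$. Suppose that $a(x)\cdot a(x')\ge b(x)\cdot b(x')-c$ for all $x,x'$. Then
\begin{itemize}
\item[(i)] $\E[M(a)\log M(a)]\ge\E[M(b)\log M(b)]-c/2$, if $\mu$ is a probability measure;
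\item[(ii)] $\E[M(a)^\theta]\le e^{\theta c/2}\,\E[M(b)^\theta]$, for all $\theta\in(0,1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Take independent standard Gaussian vectors $Z,Z'$. For $t\in[0,1]$ let $W_t=\int w_t\,d\mu$, where
$$
w_t(x)=\exp\Big(\sqrt t\,a(x)\cdot Z-\frac t2\|a(x)\|^2+\sqrt{1-t}\,b(x)\cdot Z'-\frac{1-t}{2}\|b(x)\|^2\Big).
$$
Then $W_1=M(a)$ and $W_0=M(b)$. For $f(u)=u\log u$ or $f(u)=u^\theta$, and $0<t<1$,
\begin{align*}
\frac{d}{dt}\E f(W_t)
&=\frac12\E\Big[f'(W_t)\int\Big(\frac{a\cdot Z}{\sqrt t}-\|a\|^2-\frac{b\cdot Z'}{\sqrt{1-t}}+\|b\|^2\Big)w_t\,d\mu\Big]\\
&=\frac12\E\Big[f''(W_t)\iint\big(a(x)\cdot a(x')-b(x)\cdot b(x')\big)w_t(x)w_t(x')\,d\mu(x)\,d\mu(x')\Big].
\end{align*}
The second line is Gaussian integration by parts, in which the derivatives falling on $w_t$ cancel the terms $\|a\|^2$ and $\|b\|^2$. These operations, and continuity at $t=0,1$, are justified by the bound $|\log w_t(x)|\le C(1+\|Z\|+\|Z'\|)$.

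The double integral is at least $-cW_t^2$. For $f(u)=u\log u$, the derivative is thus at least $-\frac c2\E W_t$, which equals $-\frac c2$ when $\mu$ is a probability measure. For $f(u)=u^\theta$, it is at most $\frac c2\theta(1-\theta)\E W_t^\theta\le\frac{\theta c}{2}\E W_t^\theta$. Integrating in $t$ gives (i) and (ii).
\end{proof}

We apply the lemma on $B^n$, to the map $a$ of Section~\ref{sec:rs} and to
$$
b_q(x)=\big((\lambda q)^{1/2}x_i\big)_{i\le n},\qquad q\in S_k^+ .
$$
With $R=R(x,x')$ we have $n^2\|R\|^2=\sum_{i,j}(x_i\cdot x_j)(x_i'\cdot x_j')$, so that
\begin{equation}\label{eq:kernel}
a(x)\cdot a(x')=\frac{\lambda n}{2}\|R\|^2-\frac{\lambda}{2n}\sum_i\|x_i\|^2\|x_i'\|^2,
\qquad
b_q(x)\cdot b_q(x')=\lambda n\,q\cdot R .
\end{equation}
Since $\|R\|^2\ge2q\cdot R-\|q\|^2$, the pair $(a,b_q)$ satisfies the hypothesis of the lemma with
\begin{equation}\label{eq:c}
c=\frac\lambda2\big(n\|q\|^2+K^4\big).
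\end{equation}

\subsection{The lower bound: a convex comparison}

\begin{proposition}\label{prop:lower}
$F_n(\lambda)\ge\phi(\lambda)-\lambda K^4/(4n)$.
\end{proposition}

\begin{proof}
Take $\mu=P_0^{\otimes n}$ and $q\in S_k^+$. By the second expression in~\eqref{eq:psi}, Lemma~\ref{lem:kahane}(i) says that
$$
nF_n(\lambda)=\Psi(a(X))\ge\Psi(b_q(X))-\frac c2=n\Psi\big((\lambda q)^{1/2}X_1\big)-\frac c2=n\cF(\lambda,q)-\frac{\lambda K^4}{4}.
$$
It remains to maximize over $q$.
\end{proof}

\subsection{The upper bound: the main estimate}

For a real $k\times k$ matrix $m$, let $|m|=(m^{\intercal}m)^{1/2}\in S_k^+$, which has the same norm as $m$. For a Borel set $A$ of such matrices, let
$$
\cZ_n(A)=\int\mathbf 1\{R(x,X)\in A\}\,e^{H_n(x)}dP_0^{\otimes n}(x).
$$

\begin{proposition}\label{prop:main}
Let $A$ be bounded and nonempty, and let $\epsilon>0$. There exist $\theta\in(0,1)$ and $C<\infty$ such that for all $n$,
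$$
\E\big[\cZ_n(A)^\theta\big]\le C\exp\Big(\theta n\Big(\sup_{m\in A}\cF(\lambda,|m|)+2\epsilon\Big)\Big).
$$
\end{proposition}

Every overlap has norm at most $K^2$, so the choice $A=\{\|m\|\le K^2\}$ yields
\begin{equation}\label{eq:moment}
\E\big[\cZ_n^\theta\big]\le Ce^{\theta n(\phi(\lambda)+2\epsilon)}.
\end{equation}
By Jensen's inequality,
$$
F_n(\lambda)\le\frac{1}{\theta n}\log\E\big[\cZ_n^\theta\big]\le\phi(\lambda)+2\epsilon+\frac{\log C}{\theta n}.
$$
Let $n\to\infty$ and then $\epsilon\to0$. Together with Proposition~\ref{prop:lower}, this proves Theorem~\ref{th:rs} for bounded priors.

\subsection{Proof of Proposition~\ref{prop:main}}

\noindent\textbf{Step 1: linearizing the signal term.}
Choose a finite set $N\subset A$ such that every $R\in A$ satisfies $\frac\lambda2\|R-m\|^2\le\epsilon$ for some $m\in N$. If $R=R(x,X)\in A$, then for this $m$, by~\eqref{eq:kernel},
$$
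a(x)\cdot a(X)\le\frac{\lambda n}{2}\big(2m\cdot R-\|m\|^2+\|R-m\|^2\big)\le\lambda\sum_ix_i^{\intercal}mX_i-\frac{\lambda n}{2}\|m\|^2+n\epsilon .
$$
Write $M_m$ for the functional $M$ associated with the measure
$$
d\mu_m(x)=\exp\Big(\lambda\sum_ix_i^{\intercal}mX_i-\frac{\lambda n}{2}\|m\|^2\Big)dP_0^{\otimes n}(x),
$$
which depends on $X$ but not on $Z$. We have shown that $\cZ_n(A)\le e^{n\epsilon}\sum_{m\in N}M_m(a)$. For $\theta\in(0,1)$ the function $u^\theta$ is subadditive, so
\begin{equation}\label{eq:step1}
\E\big[\cZ_n(A)^\theta\big]\le e^{\theta n\epsilon}\sum_{m\in N}\E\big[M_m(a)^\theta\big].
\end{equation}

\medskip
\noindent\textbf{Step 2: linearizing the noise.}
Fix $m\in N$. Take a polar decomposition $m=U|m|$ with $U$ orthogonal, and set $q=U|m|U^{\intercal}\in S_k^+$. Then $m=qU$ and $\|q\|=\|m\|$. (For $k=1$, $U$ is a sign and $q=|m|$.) Since $\mu_m$ is a product measure, $M_m(b_q)=e^{-\lambda n\|m\|^2/2}\prod_{i=1}^n\ell_i$, where
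$$
\ell_i=\int\exp\Big(x^{\intercal}(\lambda q)^{1/2}Z_i'+\lambda x^{\intercal}qUX_i-\frac\lambda2x^{\intercal}qx\Big)dP_0(x)
$$
and the $Z_i'$ are i.i.d.\ $\mathcal N(0,I_k)$, independent of $X$. The $\ell_i$ are i.i.d. We apply Lemma~\ref{lem:kahane}(ii) conditionally on $X$, with $c$ given by~\eqref{eq:c}, and then average over $X$:
\begin{equation}\label{eq:step2}
\E\big[M_m(a)^\theta\big]\le e^{\theta c/2}\,e^{-\theta\lambda n\|m\|^2/2}\big(\E\,\ell_1^\theta\big)^n\le e^{\lambda K^4/4}\,e^{\theta n g_\theta(m)},
\end{equation}
where $g_\theta(m)=\frac1\theta\log\E\,\ell_1^\theta-\frac\lambda4\|m\|^2$.

\medskip
\noindent\textbf{Step 3: choosing $\theta$.}
Observe that $\ell_1=L_S(T+Z_1')$, with
$$
S=(\lambda q)^{1/2}X_1,\qquad T=(\lambda q)^{1/2}UX_1=U(\lambda|m|)^{1/2}X_1 .
$$
Lemma~\ref{lem:basic}(i) and orthogonal invariance give $\E\log\ell_1\le\Psi(T)=\Psi\big((\lambda|m|)^{1/2}X_1\big)$. Moreover $|\log\ell_1|$ is at most a constant times $1+\|Z_1'\|$, so $\theta\mapsto\log\E\,\ell_1^\theta$ is differentiable at $0$ with derivative $\E\log\ell_1$. By~\eqref{eq:FF},
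$$
\lim_{\theta\to0}g_\theta(m)=\E\log\ell_1-\frac\lambda4\|m\|^2\le\cF(\lambda,|m|).
$$
Neither the finite set $N$ nor $g_\theta$ depends on $n$. We can therefore fix $\theta\in(0,1)$, independent of $n$, such that $g_\theta(m)\le\cF(\lambda,|m|)+\epsilon$ for all $m\in N$. Now~\eqref{eq:step1} and~\eqref{eq:step2} give the proposition with $C=e^{\lambda K^4/4}\,\#N$. \qed

\section{Overlap concentration, proof of Theorem~\ref{th:overlap}}\label{sec:overlap}

Let $\xi_n=\frac1n\log\cZ_n-\phi(\lambda)$. For each $\epsilon>0$, the inequality $u_+\le e^u$ and~\eqref{eq:moment} give
$$
\E(\xi_n-2\epsilon)_+\le\frac{1}{\theta n}\E\,e^{\theta n(\xi_n-2\epsilon)}\le\frac{C}{\theta n}.
$$
Hence $\E(\xi_n)_+\to0$. We know that $\E\xi_n\to0$, so $\E|\xi_n|=2\E(\xi_n)_+-\E\xi_n\to0$.

Now let $\lambda\in D$, $\delta>0$ and
$$
A=\big\{m:\ \|m\|\le K^2,\ \big|\,\|m\|-q^*(\lambda)\big|\ge\delta\big\}.
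$$
We claim that $\E\langle\mathbf 1\{R(x,X)\in A\}\rangle\to0$. We may assume that $A$ is nonempty. It is compact and, by Section~\ref{sec:consequences}, $|m|$ does not maximize $\cF(\lambda,\cdot)$ for any $m\in A$. By continuity, $\sup_{m\in A}\cF(\lambda,|m|)\le\phi(\lambda)-4\epsilon$ for some $\epsilon>0$. Proposition~\ref{prop:main} and Markov's inequality give
$$
\mathbb P\big(\cZ_n(A)>e^{n(\phi(\lambda)-\epsilon)}\big)\le Ce^{-\theta n\epsilon}.
$$
Since $\xi_n\to0$ in probability, the posterior mass $\langle\mathbf 1\{R(x,X)\in A\}\rangle=\cZ_n(A)/\cZ_n$ is at most $e^{-n\epsilon/2}$ with probability tending to one. It never exceeds $1$, so the claim follows. Thus $\|R(x,X)\|\to q^*(\lambda)$ in probability under $\E\langle\cdot\rangle$. As $\|R(x,X)\|\le K^2$, bounded convergence completes the proof. \qed

\section{Extension to priors with a finite second moment}\label{sec:general}

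It remains to prove Theorem~\ref{th:rs} assuming only $\rho<\infty$. Let $\bar X_i=X_i\mathbf 1\{\|X_i\|\le K\}$ and $\tau=\|X_1-\bar X_1\|_2$. Denote by $\bar F_n$, $\bar\cF$ and $\bar\phi$ the quantities associated with the law of $\bar X_1$.

By independence, $X_1\cdot X_2$ and $\bar X_1\cdot\bar X_2$ have $L^2$ norm at most $\rho$. Their difference $(X_1-\bar X_1)\cdot X_2+\bar X_1\cdot(X_2-\bar X_2)$ has $L^2$ norm at most $2\sqrt\rho\,\tau$. Lemma~\ref{lem:basic}(ii) and~\eqref{eq:FF} therefore give
$$
|F_n(\lambda)-\bar F_n(\lambda)|\le\frac{\lambda(n-1)}{2n}\,\rho\cdot2\sqrt\rho\,\tau\le\lambda\rho^{3/2}\tau,
\qquad
|\cF(\lambda,q)-\bar\cF(\lambda,q)|\le\lambda\|q\|\sqrt\rho\,\tau .
$$
Both $\cF(\lambda,\cdot)$ and $\bar\cF(\lambda,\cdot)$ attain their suprema in $\{\|q\|\le2\rho\}$, so $|\phi(\lambda)-\bar\phi(\lambda)|\le2\lambda\rho^{3/2}\tau$. Section~\ref{sec:proof} shows that $\bar F_n(\lambda)\to\bar\phi(\lambda)$, and hence
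$$
\limsup_{n\to\infty}|F_n(\lambda)-\phi(\lambda)|\le3\lambda\rho^{3/2}\tau .
$$
Since $\tau\to0$ as $K\to\infty$, this proves Theorem~\ref{th:rs}, and with it Theorems~\ref{th:1} and~\ref{th:k}. \qed

\end{document}
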